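# A short proof of the scaling limits of the Bouchaud and Dean trap model on Parisi's tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontes and Hernández derived the ergodic and aging scaling limits of the Bouchaud and Dean trap model from a continuity theorem for cascading jump evolutions. We give short proofs of that theorem and of their three scaling limits. All four follow, by induction on the number of levels, from one lemma about concatenating paths. The limiting jump functions are no longer required to be dense or discrete.

## I. INTRODUCTION

Bouchaud and Dean [1] introduced the following model of spin glass dynamics at low temperature. Fix $k\ge1$ and *volumes* $M=(M_1,\dots,M_k)$. The vertices of level $j$ of a tree are the words $v=x_1\cdots x_j$ with $1\le x_i\le M_i$. We write $|v|=j$, denote the root by $\emptyset$, and denote the children of $v$ by $vx$. Every vertex but the root has a *depth* $\tau_v\in(0,\infty)$.

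The state of the system is a leaf $x_1\cdots x_k$, initially uniform. For each $j$, at rate $1/\tau_{x_1\cdots x_j}$, the letters $x_j,\dots,x_k$ are replaced by independent uniform ones. This is the Bouchaud and Dean trap model (BDTM).

The depths form a random *environment*, defined for all volumes at once. They are independent, and those of level $j$ are copies of a variable $\tau^j$ with

$$\mathbb P(\tau^j>t)\sim t^{-\alpha_j}\quad(t\to\infty),\qquad 0<\alpha_j<1. \tag{1}$$

Fontes and Hernández [2] found the scaling limits of the BDTM in one ergodic and two aging regimes. Their main tool is a continuity theorem. We reprove these four theorems, under the same numbers.

### A. Previous results

The case $k=1$ is treated in [3, 4, 5]. In particular, Lemma 2.1 of [4] is a one-level continuity result. Its proof compares two clocks through shared exponential variables and a first moment bound, and then matches the sojourns in deep traps by a piecewise linear time change. We use both ideas. A different multilevel dynamics, the GREM-like trap model, is studied in [6, 7].

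Convergence of processes assembled from excursions was studied by Lambert and Simatos [8], who glue time changes piece by piece, and by Yano [9], who builds all the processes from a single Poisson process. These two devices also appear below. We do not use their theorems: the main result of [8] assumes tightness, and that of [9] assumes that the limiting excursions end without a jump.

### B. Relation to the proof of Fontes and Hernández

The proof in [2] couples exponential variables along matched branches of two trees. It stops the dynamics at an exponential time, computes the law of the truncated sojourns, and carries error estimates for their endpoints through all the levels. Two observations make these steps unnecessary.

First, for pure jump functions, $J_1$ convergence becomes $\ell^1$ convergence of the jump sizes after a time change that does not affect the dynamics. This is Scheffé's argument [10]. Matched jumps then sit at the same place, and can simply be given the same exponential variable.

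Second, the induction can remove the *first* level. The remaining levels then enter only as arbitrary càdlàg paths attached to the jumps of the first, and their inner structure plays no role.

We keep the coordinates chosen in [2], together with the observation made there that a small coordinate forces all later ones to be small.

One hypothesis needs care. The *gap condition* of [2] must also cover the interval before the first jump. Appendix A shows that, for discrete limits, the conclusion fails whenever this part of the condition fails. For dense limits the condition is void.

### C. Model and results

Following [2], we observe the BDTM through $\mathcal Z=(Z_1,\dots,Z_k)$, where

$$Z_j(t)=\Big(\sum_{i\le j}1/\tau_{x_1\cdots x_i}\Big)^{-1}$$

if the state at time $t$ is $x_1\cdots x_k$.

Let $D_d$ be the Polish space of càdlàg paths from $[0,\infty)$ to $[0,\infty)^d$, with the $J_1$ topology. The space $D_0$ is a single point. Vectors carry the maximum norm. A *time change* is an increasing homeomorphism of $[0,\infty)$. We use two textbook facts; see [11, Theorems 16.1, 16.2 and 6.7] and [12, Section 3.5].

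**(F1)** We have $f_n\to f$ in $D_d$ if and only if there are time changes $\lambda_n$ such that $\lambda_n\to\mathrm{id}$ and $f_n\circ\lambda_n\to f$ locally uniformly. In that case, if $f$ is continuous at $\ell>0$, there are increasing homeomorphisms $\kappa_n$ of $[0,\ell]$ such that $\kappa_n\to\mathrm{id}$ and $f_n\circ\kappa_n\to f$ uniformly on $[0,\ell]$.

**(F2)** Weakly convergent laws on a Polish space can be realized by almost surely convergent random variables.

**Concatenation.** A *jump function* is a finite, unbounded function of the form $S(r)=\sum_{0<s\le r}\gamma(s)$, $r\ge0$, with $\gamma\ge0$. Its *jumps* are the points $s$ with $\gamma(s)>0$. It is *marked* if a path $w_s\in D_d$ is attached to each jump.

Take independent standard exponential variables $E_s$ and form the *clock*

$$C(r)=\sum_{s\le r}\gamma(s)E_s .$$

The clock is almost surely finite and unbounded, because $\mathbb E\,C(r)=S(r)$ and $\mathbb E\,e^{-C(r)}=\prod_{s\le r}(1+\gamma(s))^{-1}\le(1+S(r))^{-1}$. The *sojourn* of a jump $s$ is the interval $[C(s-),C(s))$.

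For $g>0$ and $z\in[0,\infty)^d$ put

$$\psi(g,z)=\Big(g,\ \frac{gz_1}{g+z_1},\ \dots,\ \frac{gz_d}{g+z_d}\Big).$$

The *concatenation* of the marked jump function is the process

$$W(t)=\begin{cases}\psi\big(\gamma(s),\,w_s(t-C(s-))\big)&\text{if $t$ is in the sojourn of $s$,}\\ 0&\text{if $t$ is in no sojourn.}\end{cases}\tag{2}$$

The map $\psi$ is Lipschitz, and all coordinates of $\psi(g,z)$ lie in $[0,g]$. Thus $W$ is a locally uniformly convergent sum of càdlàg paths, one for each jump, and $W\in D_{d+1}$. Moving the jumps and their marks by a time change does not alter the law of $W$.

**Poisson concatenation.** Write $h(g)=g\wedge1$. Call a measure $\mu(dg,dw)$ on $(0,\infty)\times D_d$ *admissible* if $0<\int h(g)\,\mu(dg,dw)<\infty$. The points $(s,\gamma(s),w_s)$ of a Poisson process with intensity $ds\otimes\mu$ then almost surely form a marked jump function. Let $\Psi(\mu)$ be the law of its concatenation, averaged over the Poisson process. A linear time change gives

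$$\Psi(a\mu)=\Psi(\mu),\qquad a>0. \tag{3}$$

Fix a scale $c>0$. Passing from $\mathcal Z$ to $c^{-1}\mathcal Z(c\,\cdot)$ amounts to dividing all depths by $c$. Let $Q_v$ be the law of this rescaled process, given the environment, for the BDTM on the subtree rooted at $v$. For a leaf, $Q_v$ is the only law on $D_0$. Then

$$Q_v=\Psi\Big(\sum_{x\le M_j}\delta_{\tau_{vx}/c}\otimes Q_{vx}\Big),\qquad |v|=j-1. \tag{4}$$

Indeed, the dynamics below $v$ visits independent uniform children $vx$, each for an exponential time of mean $\tau_{vx}/c$. During each visit it runs a fresh copy of the dynamics below $vx$. Finally, $\psi$ produces the right coordinates, because $(gz/(g+z))^{-1}=g^{-1}+z^{-1}$.

#### 1. Limiting dynamics

Let $\nu_j$ be the $\alpha_j$-stable Lévy measure given by $\nu_j(t,\infty)=t^{-\alpha_j}$. The two limits in [2] obey recursions like (4), started at level $k$ from the law on $D_0$.

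**Cascading K process.** Independently for each $j\le k$ and $v\in\mathbb N^{j-1}$, let $\gamma_{v1}>\gamma_{v2}>\cdots$ be the jump sizes on $[0,1]$ of a subordinator with Lévy measure $\nu_j$. Set

$$\tilde Q_v=\Psi\Big(\sum_{x\ge1}\delta_{\gamma_{vx}}\otimes\tilde Q_{vx}\Big). \tag{5}$$

Given the $\gamma$'s, the cascading K process $\tilde{\mathcal Z}$ has law $\tilde Q_\emptyset$.

**Cascading aging process.** Here each jump function is itself a stable subordinator, and each jump receives its own independent subordinators for the later levels. Thus the cascading aging process $\hat{\mathcal Z}$ has law $\hat Q_0$, where

$$\hat Q_{j-1}=\Psi(\nu_j\otimes\hat Q_j). \tag{6}$$

#### 2. Scaling regimes and main results

We assume (1) throughout. *Fine tuning* means that $M_j=\lfloor n^{\alpha_j/\alpha_1}\rfloor$ for all $j$, with $n\to\infty$. Convergence is in $D_k$.

**Theorem I.1 (ergodic scaling).** *Under fine tuning, with $c=n^{1/\alpha_1}$, the process $c^{-1}\mathcal Z(c\,\cdot)$ converges in distribution to $\tilde{\mathcal Z}$, under the joint law of environment and dynamics.*

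**Theorem I.2 (polynomial aging).** *Under fine tuning, let $c=n^\beta$ with $0<\beta<1/\alpha_1$. For almost every environment, $c^{-1}\mathcal Z(c\,\cdot)$ converges in distribution to $\hat{\mathcal Z}$.*

**Theorem I.3 (order 1 aging).** *For almost every environment, $c^{-1}\mathcal Z(c\,\cdot)$ converges in distribution to $\hat{\mathcal Z}$ when first $M_1,\dots,M_k\to\infty$, in an arbitrary manner, and then $c\to\infty$.*

## II. CONTINUITY THEOREM FOR CASCADING JUMP EVOLUTIONS

### A. Cascading families of jump functions

There is a single, empty, family with $0$ levels. For $k\ge1$, a *cascading family* $\mathcal S$ with $k$ levels consists of a jump function $S$ and, for each jump $s$ of $S$, a cascading family $\mathcal S_s$ with $k-1$ levels.

The family is *dense* if each of its jump functions has a dense set of jumps. It is *discrete* if each has a locally finite set of jumps.

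### B. Cascading jump evolutions

The evolution of the empty family is the point of $D_0$. For $k\ge1$, mark the jumps $s$ of $S$ with independent evolutions of the families $\mathcal S_s$. The resulting concatenation is the *cascading jump evolution* of $\mathcal S$, a random element $(Z_1,\dots,Z_k)$ of $D_k$.

Unfolding the recursion gives the construction of [2]. Within each sojourn, the clock of the next level starts at the left end and is cut off at the right end. The quantity $1/Z_j$ is the sum of the reciprocals of the current jump sizes at levels $1,\dots,j$. We use the right-continuous version, in which $Z_j=0$ outside the sojourns of level $j$.

### C. Continuity theorem

Let $S^n\to S$ in $D_1$ be jump functions, with jump sizes $\gamma^n$ and $\gamma$. A sequence of jumps $s_n$ of $S^n$ *matches* a jump $s$ of $S$ if

$$s_n\to s,\qquad S^n(s_n)\to S(s),\qquad \gamma^n(s_n)\to\gamma(s).$$

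By convention, $0$ is matched by the constant sequence $0$.

A *gap* of $S$ is an interval $(r,s)$ without jumps of $S$, where $s$ is a jump and $r<s$ is either a jump or $0$. The *gap condition* says that, for each gap $(r,s)$ and sequences $r_n,s_n$ matching its ends, $S^n$ has no jump in $(r_n,s_n)$ for large $n$.

Convergence of families is automatic for $k=0$. For $k\ge1$, we write $\mathcal S^n\to\mathcal S$ if:

1. $S^n\to S$ in $D_1$ and the gap condition holds;
2. each jump $s$ of $S$ has a matching sequence $s_n$ such that $\mathcal S^n_{s_n}\to\mathcal S_s$.

For dense or discrete limits, this is the definition of [2] written recursively, with the initial gap included (see Appendix A). A dense family has no gaps.

**Theorem II.1.** *Let $\mathcal S^n$ and $\mathcal S$ be arbitrary cascading families with $k$ levels. If $\mathcal S^n\to\mathcal S$, then the evolution of $\mathcal S^n$ converges in distribution in $D_k$ to the evolution of $\mathcal S$.*

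#### 1. Auxiliary results

**Lemma II.2 (concatenation).** *Let $S^n$ and $S$ be jump functions with marks $w^n_s$ and $w_s$ in $D_d$. Suppose that:*

*(a) $\sum_{s\le r}|\gamma^n(s)-\gamma(s)|\to0$ for every $r$;*

*(b) each gap of $S$ contains no jump of $S^n$ for large $n$;*

*(c) $w^n_s\to w_s$ for every jump $s$ of $S$.*

*Then the concatenations $W^n$ converge in distribution to $W$. The same holds for random marked jump functions that satisfy (a)–(c) almost surely.*

By (a), the mark $w_s^n$ in (c) is defined for large $n$.

*Proof.* The random case follows from the deterministic one by conditioning and bounded convergence.

Use the same variables $E_s$ in all the clocks; only countably many are needed. Then

$$\mathbb E\sup_{u\le r}|C^n(u)-C(u)|\le\sum_{s\le r}|\gamma^n(s)-\gamma(s)|\to0. \tag{7}$$

So every subsequence has a further subsequence along which, almost surely, $C^n\to C$ locally uniformly. Also, almost surely each $w_s$ is continuous at $\gamma(s)E_s$, since it has only countably many discontinuities. It suffices to show that $W^n\to W$ along such a subsequence and for such an outcome.

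Fix $T,\varepsilon>0$. Choose jumps $s_1<\dots<s_m$ of $S$ such that $C(s_m)>T$ and $\gamma(s)<\varepsilon$ for all other $s<s_m$. Put $s_0=0$, and split $[0,C(s_m))$ into the consecutive intervals

$$A_i=[C(s_{i-1}),C(s_i-)),\qquad B_i=[C(s_i-),C(s_i)),\qquad 1\le i\le m.$$

Define $A^n_i$ and $B^n_i$ in the same way from $C^n$, with the same points $s_i$. All endpoints converge. If $A_i$ is empty, then $(s_{i-1},s_i)$ is a gap, so $A_i^n$ is eventually empty by (b). Hence, for large $n$, corresponding intervals are both empty or both nonempty. We construct a time change $\lambda_n$ mapping each interval onto its counterpart.

On $A_i$, take $\lambda_n$ affine. The coordinates of $W$ on $A_i$ lie in $[0,\varepsilon]$. By (a), those of $W^n$ on $A_i^n$ eventually lie in $[0,2\varepsilon]$. So $|W^n\circ\lambda_n-W|\le2\varepsilon$ on $A_i$.

On $B_i$, write $s=s_i$, $\ell=\gamma(s)E_s$ and $\theta_n=\gamma^n(s)/\gamma(s)$. Since $\theta_n\to1$, condition (c) gives $w^n_s(\theta_n\,\cdot)\to w_s$ in $D_d$. By (F1), there are increasing homeomorphisms $\kappa_n$ of $[0,\ell]$ such that $\kappa_n\to\mathrm{id}$ and $w^n_s(\theta_n\kappa_n(\cdot))\to w_s$ uniformly. Set

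$$\lambda_n\big(C(s-)+u\big)=C^n(s-)+\theta_n\kappa_n(u),\qquad 0\le u<\ell .$$

This maps $B_i$ onto $B_i^n$. As $\psi$ is Lipschitz, $W^n\circ\lambda_n\to W$ uniformly on $B_i$.

Extend $\lambda_n$ with slope one beyond $C(s_m)$. Then $\lambda_n\to\mathrm{id}$ uniformly, and

$$\limsup_n\ \sup_{t\le T}|W^n(\lambda_n(t))-W(t)|\le2\varepsilon .$$

Letting $T\to\infty$ and $\varepsilon\to0$ slowly enough with $n$, we obtain $W^n\to W$ from (F1). ∎

**Lemma II.3 (alignment).** *Let $S^n\to S$ in $D_1$ be jump functions, and take $\lambda_n$ as in (F1). Then the jump functions $S^n\circ\lambda_n$ and $S$ satisfy (a). Moreover, if $s_n$ matches $s$, then $s_n=\lambda_n(s)$ for large $n$.*

*Proof.* The jump sizes of $S^n\circ\lambda_n$ are $g_n=\gamma^n\circ\lambda_n$. Locally uniform convergence of $S^n\circ\lambda_n$ gives $g_n\to\gamma$ locally uniformly. By dominated convergence,

$$\sum_{s\le r}|g_n(s)-\gamma(s)|=S^n(\lambda_n(r))-S(r)+2\sum_{s\le r}\big(\gamma(s)-g_n(s)\big)^+\to0 .$$

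If $s_n$ matches a jump $s$, then $t_n=\lambda_n^{-1}(s_n)$ satisfies $t_n\to s$ and $g_n(t_n)\to\gamma(s)$. Hence $\gamma(t_n)\to\gamma(s)>0$. The set $\{t:\gamma(t)>\gamma(s)/2\}$ is locally finite, so eventually $t_n=s$. ∎

#### 2. Proof of Theorem II.1

We use induction on $k$, the case $k=0$ being trivial.

Replace $S^n$ by $S^n\circ\lambda_n$ as in Lemma II.3, moving each subfamily with its jump. This does not change the law of the evolution. Now (a) holds and matching sequences are eventually constant. So the gap condition becomes (b), and $\mathcal S^n_s\to\mathcal S_s$ for every jump $s$ of $S$.

By the induction hypothesis, the evolution of $\mathcal S^n_s$ converges in distribution to that of $\mathcal S_s$. These evolutions are the marks. Applying (F2) independently for each of the countably many jumps $s$ of $S$, we make (c) hold almost surely. Lemma II.2 completes the induction. ∎

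## III. CONVERGENCE OF THE BOUCHAUD AND DEAN TRAP MODEL

In view of (4)–(6), we need a continuity property of $\Psi$. Write $h\mu$ for the measure with density $h(g)$ with respect to $\mu$. Convergence of finite measures always means weak convergence, tested against bounded continuous functions.

**Lemma III.1.** *Let $\mu_n$ and $\mu$ be admissible. Then $\Psi(\mu_n)\to\Psi(\mu)$ in each of the following cases:*

*(i) $\mu_n$ and $\mu$ are probability measures, and $\mu_n\to\mu$;*

*(ii) $\mu$ has infinite mass, and $h\mu_n\to h\mu$.*

*Proof.* (i) Let all the jump functions jump at the points $s$ of one Poisson process of rate one. Using (F2) independently at each point, choose pairs $(\gamma^n(s),w_s^n)$ with laws $\mu_n$ that converge almost surely to a pair $(\gamma(s),w_s)$ with law $\mu$. Conditions (a)–(c) hold, and Lemma II.2 applies.

(ii) Write $\mu_\infty=\mu$. By (3), we may assume that all $h\mu_n$, $n\le\infty$, are probability measures. By (F2), there are pairs $(g_n,f_n)$ with laws $h\mu_n$ that converge almost surely to $(g_\infty,f_\infty)$. Attach an independent copy of this whole sequence to each point $(s,y)$ of a Poisson process of unit intensity on $(0,\infty)^2$. Set

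$$\gamma^n(s)=g_n\,\mathbf 1\{y\,h(g_n)<1\},\qquad w^n_s=f_n,\qquad n\le\infty,$$

and omit the index when $n=\infty$. The permitted values of $y$ form an interval of length $1/h(g_n)$. So the $n$-th marked jump function is Poisson with intensity $ds\otimes\mu_n$.

Almost surely no point has $y\,h(g_\infty)=1$. Hence $\gamma^n\to\gamma$ pointwise, and (c) holds. Since $\mu$ is infinite, the limit has dense jumps and (b) is void.

It remains to obtain (a). For every $n\le\infty$ we have $\mathbb E\sum_{s\le r}h(\gamma^n(s))=r$. Thus, by dominated convergence,

$$\mathbb E\sum_{s\le r}\big|h(\gamma^n(s))-h(\gamma(s))\big|=2\,\mathbb E\sum_{s\le r}\big(h(\gamma(s))-h(\gamma^n(s))\big)^+\to0 .$$

Every subsequence therefore has a further subsequence along which the sum on the left tends to zero almost surely, for all $r$. Once that sum is below $1/2$, every term with $\gamma(s)\le1/2$ has $\gamma^n(s)<1$, so $h$ can be dropped from it. Only finitely many $s\le r$ have $\gamma(s)>1/2$, and $\gamma^n(s)\to\gamma(s)$ at each of them. So (a) holds along the further subsequence, and Lemma II.2 gives the result. ∎

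### A. Proof of Theorem I.1

We couple the environments through order statistics, as in LePage, Woodroofe and Zinn [13].

Sort the children of each vertex by decreasing depth, each child carrying its subtree with it. This leaves $Q_\emptyset$ unchanged. The subtrees below siblings are i.i.d. and independent of the siblings' depths. So in the sorted tree the groups of siblings are independent, and each is a decreasingly ordered i.i.d. sample.

Let $q_j(u)=\inf\{t\ge0:\mathbb P(\tau^j>t)\le u\}$. By (1), the function $u^{1/\alpha_j}q_j(u)$ is bounded on $(0,1)$ and tends to $1$ as $u\to0$. Independently for each $v\in\mathbb N^{j-1}$, let $G^v_1<G^v_2<\cdots$ be the points of a Poisson process of rate one. The ratios $G^v_x/G^v_{M_j+1}$, $x\le M_j$, are uniform order statistics. We may therefore realize the sorted, rescaled depths and the variables in (5) as

$$\gamma^n_{vx}=c^{-1}q_j\big(G^v_x/G^v_{M_j+1}\big)\quad(x\le M_j),\qquad \gamma_{vx}=(G^v_x)^{-1/\alpha_j}.$$

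By the law of large numbers, $G^v_{M_j+1}\sim M_j\sim c^{\alpha_j}$. Hence, almost surely, for all $v$ and $x$,

$$\gamma^n_{vx}\to\gamma_{vx},\qquad \gamma^n_{vx}\le K_v\gamma_{vx},\qquad \sum_x\gamma_{vx}<\infty,$$

where $K_v<\infty$ depends on neither $n$ nor $x$.

Fix such an outcome, and let $Q^n_v$ be given by (4) with these rescaled depths. Suppose that $Q^n_{vx}\to\tilde Q_{vx}$ for all $x$, which is trivial when the $vx$ are leaves. Dominated convergence gives

$$\sum_{x\le M_j}h(\gamma^n_{vx})\,\delta_{\gamma^n_{vx}}\otimes Q^n_{vx}\ \longrightarrow\ \sum_{x\ge1}h(\gamma_{vx})\,\delta_{\gamma_{vx}}\otimes\tilde Q_{vx}.$$

By Lemma III.1(ii), $Q^n_v\to\tilde Q_v$. Induction towards the root gives $Q^n_\emptyset\to\tilde Q_\emptyset$ almost surely. Averaging over the coupled environments proves the theorem. ∎

### B. Proof of Theorem I.2

We begin with two remarks that serve both aging regimes.

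First, weak convergence of finite measures on a Polish space is metrized by

$$\varrho(P,P')=\sup_F\Big|\int F\,dP-\int F\,dP'\Big|,$$

where $F$ ranges over the $1$-Lipschitz functions with $|F|\le1$ (see [14, Theorem 11.3.3]). With the maximum metric on a product space, the definition gives, for $a_x\ge0$,

$$\varrho\Big(\sum_xa_x\delta_{g_x}\otimes P_x,\ \sum_xa_x\delta_{g_x}\otimes P\Big)\le\sum_xa_x\,\varrho(P_x,P). \tag{8}$$

Second, put $\nu_j^c=c^{\alpha_j}\,\mathbb P(\tau^j/c\in\cdot\,)$. By (1) and dominated convergence, for every $a\ge0$, as $c\to\infty$,

$$(h\nu^c_j)(a,\infty)=\int_0^1c^{\alpha_j}\,\mathbb P\big(\tau^j>c(a\vee y)\big)\,dy\ \to\ \int_0^1(a\vee y)^{-\alpha_j}dy=(h\nu_j)(a,\infty). \tag{9}$$

For finite measures on $(0,\infty)$, convergence of the masses of $(a,\infty)$ for all rational $a\ge0$ implies weak convergence. In particular, $h\nu_j^c\to h\nu_j$.

Now let $c=n^\beta$. Vertices and maxima over vertices refer to the $n$-th tree, and we write $Q_v^n$ for $Q_v$. For $|v|=j-1$ put

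$$b_n=M_j\,c^{-\alpha_j}\sim n^{\alpha_j(1/\alpha_1-\beta)},\qquad \eta^n_v=b_n^{-1}\sum_{x\le M_j}\delta_{\tau_{vx}/c}.$$

The mean of $\eta_v^n$ is $\nu_j^c$. The variable $X=b_n\,(h\eta_v^n)(a,\infty)$ is a sum of independent $[0,1]$-valued variables. For such sums, the Chernoff bound [15, Theorem 1.1] states that

$$\mathbb P\big(|X-\mathbb EX|>\delta\,\mathbb EX\big)\le2e^{-\delta^2\,\mathbb EX/3},\qquad0<\delta<1.$$

By (9), $\mathbb EX$ grows like a positive power of $n$, while the number of vertices is polynomial in $n$. A union bound and the Borel–Cantelli lemma show that, almost surely, for all $j$ and all rational $a\ge0$,

$$\max_{|v|=j-1}\big|(h\eta^n_v)(a,\infty)-(h\nu_j)(a,\infty)\big|\to0. \tag{10}$$

Fix an environment satisfying (10). We prove, by downward induction on $j$, that

$$\Delta^n_j:=\max_{|v|=j}\varrho(Q^n_v,\hat Q_j)\to0 .$$

This is trivial for $j=k$. Assume it for $j$. Let $v_n$ attain the maximum in $\Delta^n_{j-1}$, and let $\mu_n$ be $b_n^{-1}$ times the measure in (4) for $v_n$. By (10), $h\eta^n_{v_n}\to h\nu_j$. By (8),

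$$\varrho\big(h\mu_n,\ (h\eta^n_{v_n})\otimes\hat Q_j\big)\le\Delta^n_j\,(h\eta^n_{v_n})(0,\infty)\to0 .$$

Hence $h\mu_n\to(h\nu_j)\otimes\hat Q_j$. Lemma III.1(ii), with (3) and (6), gives $Q^n_{v_n}=\Psi(\mu_n)\to\hat Q_{j-1}$. This completes the induction, and the case $j=0$ is the theorem. ∎

### C. Proof of Theorem I.3

Define nonrandom laws by $\check Q^c_{j-1}=\Psi(\nu_j^c\otimes\check Q_j^c)$, with $\check Q_k^c$ the law on $D_0$. By (9), Lemma III.1(ii) and downward induction, $\check Q^c_j\to\hat Q_j$ as $c\to\infty$. It remains to identify $\check Q^c_0$ as the infinite volume limit.

Fix $c$, and write $Q^M_v$ for $Q_v$. We claim that for every $v\in\mathbb N^j$, almost surely,

$$\varepsilon_v(N):=\sup_{M:\ \min_iM_i\ge N}\varrho\big(Q^M_v,\check Q^c_j\big)\to0\qquad(N\to\infty). \tag{11}$$

This is trivial for $j=k$. Assume it for $j$, let $|v|=j-1$, and put

$$\mu^M=\frac1{M_j}\sum_{x\le M_j}\delta_{\tau_{vx}/c}\otimes Q^M_{vx},\qquad \eta^M=\frac1{M_j}\sum_{x\le M_j}\delta_{\tau_{vx}/c}.$$

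We use the supremum as in the proof of Maker's ergodic theorem [16]. For each $N$, the variables $\varepsilon_{vx}(N)$, $x\ge1$, are i.i.d. and bounded by $2$. By (8) and the strong law of large numbers, almost surely, for all $N$,

$$\limsup_{\min_iM_i\to\infty}\varrho\big(\mu^M,\eta^M\otimes\check Q^c_j\big)\le\lim_{L\to\infty}\frac1L\sum_{x\le L}\varepsilon_{vx}(N)=\mathbb E\,\varepsilon_{v1}(N).$$

The right side tends to zero as $N\to\infty$, by the induction hypothesis and bounded convergence. Also, the empirical measures $\eta^M$ converge almost surely to the law $c^{-\alpha_j}\nu_j^c$ of $\tau^j/c$.

So on a single event of probability one, $\mu^M\to c^{-\alpha_j}\nu^c_j\otimes\check Q^c_j$ along every sequence with $\min_iM_i\to\infty$. Lemma III.1(i), with (3) and (4), gives (11) for $v$.

At the root, (11) shows that $Q^M_\emptyset\to\check Q_0^c$ however the volumes diverge. The exceptional set does not depend on $c$, because $f\mapsto c^{-1}f(c\,\cdot)$ is a homeomorphism of $D_k$. ∎

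## APPENDIX A: THE INITIAL GAP

In [2], gaps are defined as lying between two jumps. On a literal reading, this permits

$$S(r)=\lfloor r\rfloor,\qquad S^n=S+n^{-1}\mathbf 1_{[1/2,\infty)}.$$

The corresponding one-level evolutions start at $1$ and at $1/n$. Evaluation at time $0$ is continuous on $D_1$, so there is no convergence.

More generally, including the initial gap excludes no discrete case in which the conclusion of Theorem II.1 holds. Let $\mathcal S$ be discrete, and suppose that all requirements for $\mathcal S^n\to\mathcal S$ hold except those on initial gaps. Suppose that the requirement on the initial gap fails for the level $j$ function attached to a branch $(s_1,\dots,s_{j-1})$. Denote the evolutions by $\mathcal Z^n$ and $\mathcal Z$.

Align the $j$ functions along this branch by Lemma II.3. Along a subsequence, the $n$-th approximation of the last function has jumps in the initial gap. By (a), their sizes are at most some $\delta_n\to0$.

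For $i<j$, let $a_i$ and $\ell_i$ be the left end and the length of the sojourn of $s_i$ in its own clock. These variables are independent, and the $\ell_i$ are exponential. So for some $T$ the event

$$\Big\{\sum_{i<j}a_i<T<\min_{i<j}\ell_i\Big\}$$

has probability $p>0$. By (7), the corresponding event for $\mathcal S^n$ eventually has probability at least $p/2$. On that event, the time $\sum_{i<j}a^n_i$ lies in all $j-1$ nested sojourns, and the level $j$ clock starts at that time. Thus, along the subsequence and for large $n$,

$$\mathbb P\Big(\inf_{t\le T}Z^n_j(t)\le\delta_n\Big)\ge p/2 .$$

On the other hand, finitely many level $j$ sojourns of $\mathcal Z$ cover $[0,T+1]$, so $\inf_{t\le T+1}Z_j(t)>0$ almost surely. By (F1) and (F2), $\mathcal Z^n$ cannot converge in distribution to $\mathcal Z$.
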